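# On the Seven-particle Clusters of the Mie Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a pentagonal bipyramid (PBP) is the unique ground state of seven particles in $\mathbb R^3$ for every Mie potential with real exponents $n\ge12$ and $6\le m<n$. Shen and Li recently settled the corner $(n,m)=(12,6)$ of this region, the Lennard–Jones potential, with computer assistance. Subtracting a multiple of that energy leaves a stiffer interaction, for which three distance inequalities force the long pairs to form a five-cycle. A symmetrisation argument then gives fivefold symmetry and uniqueness. No new computer certificate is required, and for $n\ge24$, $m\ge12$ the proof is independent of computer-assisted results.

---

Does the fivefold order of the seven-particle cluster depend on the exponents 12 and 6? Shen [1] and, independently, Li [2] proved that the PBP is the unique Lennard–Jones (LJ) ground state, using certificates specific to that potential. In the sticky-sphere limit uniqueness fails: five packings attain the maximum of 15 contacts, as enumerated in [3] and proved by Strachan [4]. The effect of the interaction range has been studied numerically for Morse [5] and Mie [6] clusters, and Luo [7] has determined the Mie minimisers of four points in the plane. We know of no rigorous seven-particle result between the LJ potential and the sticky limit. Here we treat that whole region.

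*Mie theorem.* **Let $n\ge12$ and $6\le m<n$ be real. Among configurations of seven distinct points in $\mathbb R^3$, the energy**
$$E=\sum_{i<j}V(r_{ij}),\qquad V(r)=\frac{m\,r^{-n}-n\,r^{-m}}{n-m},\tag{1}$$
**has exactly one minimiser up to isometry and relabelling. It is a PBP with $D_{5h}$ symmetry.**

We use one earlier result ([1]; [2, Theorem 1.2]). For $(n,m)=(12,6)$ the statement holds, the minimum is $-16.505384\ldots$, and the minimiser $Y_0$ has ring radius in $(0.8518,0.8519)$ and half-height in $(0.5112,0.5113)$. From now on $(n,m)\ne(12,6)$. All other decimals are evaluations of elementary functions, rounded in the safe direction.

The *strain* of a pair is $t=r^2-1$. Throughout, $s=1+t$ and $t^\pm=\max(\pm t,0)$. Put
$$\phi(t)=1+V(\sqrt s)\ge0,\qquad T=1-\phi,\qquad F=E+21=\sum_e\phi(t_e).$$
A subscript $0$ denotes the LJ case. Thus $\phi_0=(1-s^{-3})^2$, and the minimum of $\sum\phi_0$ is $F_0=4.494615\ldots$.

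A PBP has ten spokes, five ring edges, five diagonals and an axis. If the spokes and ring edges have strains $b$ and $c$, the axis and diagonals have strains
$$a=\tau+4b-\gamma c,\qquad d=q(1+c)-1,\tag{2}$$
where $\gamma=2+2/\sqrt5$, $\tau=3-\gamma=0.10557\ldots$ and $q=(3+\sqrt5)/2$.

The PBP $Z$ with $b=c=0$ satisfies $6-F(Z)=T(\tau)+5T(q-1)>0$. Any division of the cluster into two parts cuts at least six pairs, and $\phi\to1$ at infinity. Hence $\{F\le F(Z)\}$ has bounded diameter. It also stays away from collisions, so a minimiser $X$ exists.

*Comparing exponents.* Let $\kappa=nm/4$, $\mu=m/2+1$ and $\nu=n/2+1$. Writing $\langle\cdot\rangle$ for the average over $\xi\in[\mu,\nu]$, we have
$$\phi'=\kappa\ln s\,\langle s^{-\xi}\rangle,\qquad \phi''=\kappa\langle(1-\xi\ln s)s^{-\xi-1}\rangle.\tag{3}$$
Thus $\phi'/t$, and with it $\phi/t^2$, is decreasing. Also $\phi'$ increases up to the strain $t_*$ given by $s_*^{\nu-\mu}=\nu/\mu$, and decreases afterwards. Two elementary rules will recur.

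- *Averaging rule.* The mean of a decreasing function over $[\mu,\nu]$, against a fixed positive weight, cannot increase when either endpoint is raised.
- *Endpoint rule.* If a function's derivative first increases and then decreases on an interval, and is positive at the left end, the function is smallest at an endpoint.

The averaging rule, applied to $-\xi$ with weight $s^{-\xi}$, shows that $\phi'/\phi_0'$ is nonincreasing in $t$. By integration, so are $\phi/\phi_0$ on $(-1,\infty)$ and $T/T_0$ on $[0,\infty)$. The same holds with any componentwise smaller pair of exponents in place of $(12,6)$.

***Step 1: subtract the Lennard–Jones energy.*** Following [1], but with a different threshold, call a pair *weak* if $t\ge0.6$ and *strong* otherwise. Let $w$ be the number of weak pairs of $X$. We construct $\psi\ge0$ on $(-1,0.6]$ such that
$$w+\sum_{\rm strong}\psi(t_e)<6,\tag{4}$$
$$\psi(t)\ge21t^2\quad(t\le0),\qquad \psi(t)\ge yt-\frac{y^2}{60}\quad\text{for all }y\le\tfrac74.\tag{5}$$

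*The difference of the potentials.* Put $\Delta=\phi-\phi_0$. Two integrations by parts give
$$\phi=(\ln s)^2\int_0^\infty H(\xi)s^{-\xi}\,d\xi,$$
where $H$ is the tent function with corners $(0,0)$, $(m/2,m/2)$ and $(n/2,0)$. The function $H-H_0$ is nonnegative and supported in $[3,n/2]$. The ratio $(H-H_0)/(6-\xi)$ is nondecreasing on $[3,6)$. Define
$$g(t)=(\ln s)^2\int_3^6(6-\xi)s^{-\xi}\,d\xi=s^{-6}-s^{-3}+3s^{-3}\ln s .$$

We use the classical single-crossing argument [8]. Suppose that $\chi\ge0$ on $[3,\xi_0)$ and $\chi\le0$ on $(\xi_0,n/2]$, where $3\le\xi_0<6$. If $\int_3^6(6-\xi)\chi\le0$, then $\int(H-H_0)\chi\le0$. Indeed, $(H-H_0-C(6-\xi)^+)\chi\le0$ when $C$ is the value of the above ratio at $\xi_0$.

Taking $\chi=(\ln1.6)^2\,1.6^{-\xi}/g(0.6)-(\ln s)^2s^{-\xi}/g(t)$ gives
$$\Delta(t)\ge\Delta(0.6)\,g(t)/g(0.6)\qquad(t\le0.6).\tag{6}$$

*Trial configurations.* Let $\Theta=T(0.6)/T_0(0.6)\in(0,1)$. We claim that
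$$6-F(X)>\Theta\,(6-F_0)=(3.5117\ldots)\,T(0.6).\tag{7}$$

For $n\le22$ we test with $Y_0$. Its spokes, ring edges, axis and diagonals have squared lengths $s_e$ in $[0.9868,0.9872]$, $[1.0027,1.0030]$, $[1.0453,1.0458]$ and $[2.6251,2.6258]$, respectively. Set
$$\chi(\xi)=\sum_e(\ln s_e)^2s_e^{-\xi}-3.5(\ln1.6)^2\,1.6^{-\xi}.$$
Then $\int_3^6(6-\xi)\chi<0.556-0.558<0$ and $\chi(11)<0.0035-0.0043<0$. Since $1.6^\xi\chi$ is convex, single crossing applies. It gives
$$F(Y_0)\le F_0+3.5\Delta(0.6)<F_0+(1-\Theta)(6-F_0),$$
which implies (7).

For $n\ge22$ we test with $Z$. The ratio $T(\tau)/T(0.6)$ increases with both exponents. At $n=22$ and $m=6,7,10$ it exceeds $2.67$, $3.12$ and $4.8$. Since $s^{m/2}T$ increases, we also have $5T(q-1)/T(0.6)\ge5(1.6/q)^{m/2}$. This exceeds $0.89$ for $m\le7$ and $0.42$ for $m\le10$. Thus (7) holds on each of the ranges $6\le m\le7$, $7\le m\le10$ and $m\ge10$.

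*The effective interaction.* The LJ theorem gives $\sum\phi_0(t_e)\ge F_0$ at $X$. Combining it with (7),
$$\sum_e\frac{\phi(t_e)-\Theta\phi_0(t_e)}{1-\Theta}<6.$$
For $t\ge0.6$ the summand is at least $1$, because $T\le\Theta T_0$ there. For $t\le0.6$, (6) bounds it below by
$$\psi=\phi_0+Cg,\qquad C=T_0(0.6)/g(0.6)=2.684\ldots.$$
This proves (4).

The function $\psi/t^2$ decreases, exceeds $21$ at $0$, and exceeds $15$ at $0.07$. This gives (5) for $t\le0.07$. On $[0.07,0.6]$ it suffices to take $y=7/4$. There
$$s^5\psi''=42(1+C)s^{-3}+36C\ln s-24-33C$$
is decreasing, while $\psi'(0.07)>1.8$ and $\psi(0.6)=1$. The endpoint rule completes (5).

*Steep potentials.* If $n\ge24$ and $m\ge12$, the LJ theorem is unnecessary. In that range $T(\tau)/T(0.6)>6.8$, so $F(X)\le F(Z)<6\phi(0.6)$. Comparison with the exponents $(24,12)$ gives (4) for $\psi=(1-s^{-6})^2/(1-1.6^{-6})^2$. This function passes the same checks for (5).

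***Step 2: identify the weak graph.*** Let $G$ be the graph of weak pairs. By (4) it has at most five edges. We show from (4) and (5) alone that it is a five-cycle.

For weights with $\sum\lambda_i=0$,
$$|\lambda|^2-2\sum_{i<j}\lambda_i\lambda_jt_{ij}=2\Big|\sum_i\lambda_ix_i\Big|^2\ge0.\tag{8}$$
Call $\lambda\ne0$ a *dependency* if equality holds. Since the particles lie in $\mathbb R^3$, every four-dimensional space of such weights contains a dependency. We use this to quantify the classical absence of $K_5$ and $K_{3,3}$ from unit-distance graphs in space [9,10].

*Every five particles contain a weak pair.* Suppose that five particles have only strong pairs. We first show that $\sum\psi>4$ over those pairs. Choose a dependency with at most two positive entries, summing to $1$. Write the other entries as $-\beta_i$, and put $v=\sum\beta_i^2$.

If there is one positive entry, (8) gives $\sum\beta_it_i\le-(0.2+0.8v)$ for the four pairs at that particle. Their cost is at least $21(0.2+0.8v)^2/v>13$.

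If there are two, let $u\ge1/2$ be the sum of their squares, and note that $v\ge1/3$. By (5) and $t\le0.6$, the quantity $yt-\psi(t)$ is at most $y^2/84$ for $y\le0$, and at most $M(y)=\max(0.052,\,0.6y-0.998)$ for $y\ge0$. Taking $y_{ij}=18\lambda_i\lambda_j$ gives
$$\sum\psi\ge9(u+v)-\tfrac{27}7uv-M(9-9u)-\sum_{i<j}M(18\beta_i\beta_j).$$
The right side increases with $u$, so it is at least $2.798+7.07v-\sum M(18\beta_i\beta_j)$. Any one, two or three of the products $\beta_i\beta_j$ sum to at most $v/2$, $1/4$ or $1/3$, respectively. According as zero, one, two or three terms take the second branch of $M$, the bound therefore exceeds $4.9$, $4.2$, $4.3$ or $4.5$.

Now (4) forces $w\le1$, so some six particles have only strong pairs. Their six five-particle subsets count each pair four times. Their cost thus exceeds $6$, contradicting (4).

Hence no two vertices cover $G$. If $G$ has no three disjoint edges, König's theorem shows that it contains a five-cycle or a triangle. A triangle must have an edge disjoint from it, since otherwise two of its vertices would cover $G$. So $G$ contains $3K_2$, $K_3\sqcup K_2$ or $C_5$.

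*Excluding three weak pairs.* If $w=3$, the weak pairs are disjoint. There is a dependency with weights $z\pm u_i$ on the $i$th weak pair and $-6z$ on the seventh particle. For each two weak pairs, take (8) with weights $(1,1,-1,-1)$ and multiply by $z^2/2$. Subtract these three inequalities from the equality for the dependency, and use $t\ge0.6$ on the weak pairs. This gives
$$\sum_{\rm strong}c_et_e\ge Q:=36z^2+3.2|u|^2.$$
Here $c_e=-12z(z\pm u_i)$ at the seventh particle, and $c_e=2(z\pm u_i)(z\pm u_j)+z^2$ elsewhere. The arithmetic–geometric mean inequality gives $c_e\le7Q/16$. Also
$$\sum c_e^2\le972z^4+320z^2|u|^2+\tfrac{16}3|u|^4\le2Q^2.$$
With $y_e=4c_e/Q$, (5) yields $\sum\psi\ge4-32/60>3$, contradicting (4).

*Two separated triples.* Suppose that $w\in\{4,5\}$ and $G\ne C_5$. If $w=4$, add the longest strong pair $e_*$ to $G$. In either case call the five-edge graph $G'$. We claim that there are disjoint triples, each containing a weak pair, with no edge of $G'$ between them.

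First let $G\supset K_3\sqcup K_2$. If the fifth edge joins these two pieces, delete its end in the triangle. Complete the two remaining weak pairs with the two unused particles. Otherwise take the triangle, and complete the $K_2$ with an unused particle not joined to the triangle.

Next let $G\supset3K_2$, with seventh particle $o$, so that $G'$ has two extra edges. After deleting $i$ from a matched pair $ii'$, we can complete the other two pairs with $i'$ and $o$, in either order. This accommodates one extra edge, unless that edge joins those two pairs or equals $oi'$. Each extra edge therefore obstructs at most one matched pair.

If an extra edge joins two matched pairs, delete an end of it whose pair is not obstructed by the other extra edge. If both extra edges contain $o$, delete the matched end $i$ of one of them. This fails only when $oii'$ is a triangle component of $G'$. In that case take the triangle, and complete another matched pair with any remaining particle.

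*Excluding the separated triples.* The zero-sum weights on the two triples span a four-dimensional space. Hence there are zero-sum weights $\alpha$ on one triple and $\beta$ on the other, with $|\alpha|=|\beta|\ne0$, such that $u=\sum\alpha_ix_i$ and $v=\sum\beta_jx_j$ are linearly dependent. Order the triples so that $|u|\le|v|$, and choose the sign of $\beta$ so that
$$2|u|^2\le-2u\cdot v=\sum_{i,j}\alpha_i\beta_jt_{ij}.$$
Rescale both weights so that $\alpha=(\alpha_1,\alpha_2,-1)$, where $\alpha_{1,2}=\frac12\pm\delta$ and $0\le\delta\le\frac12$. Put $p=\alpha_1\alpha_2=\frac14-\delta^2$.

Expand $2|u|^2$ by (8). Eliminate $t_{12}$ using $p$ times (8) for the weights $(1,1,-\frac12,-\frac12,-\frac12,-\frac12)$. The result is $\sum c_et_e\ge2-5p$, where $c_{12}=0$ and
$$c_{ij}=\alpha_i\beta_j+p,\qquad c_{3j}=-\beta_j-\tfrac p2,\qquad c_{i3}=p-2\alpha_i,\qquad c_{jj'}=-\tfrac p2.$$
Here $i\in\{1,2\}$, and $j,j'$ belong to the second triple. Weak pairs have $c_e\le0$, and the second triple contains one. Therefore
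$$\sum_{\rm strong}c_et_e\ge Q:=2-4.7p,\qquad\sum_{\rm strong}c_e^2\le8-20p+13.25p^2\le5.63Q^2.\tag{9}$$

Set $c_*=0.65Q\ge0.536+3\delta^2$. We claim that
$$\sum_e(c_e-c_*)^+\le c_*.\tag{10}$$
Only pairs between the triples whose weights have positive product can contribute. Since $|\beta|^2=\frac32+2\delta^2$, the positive entries of $\beta$ sum to at most $S=1+\frac23\delta^2$. Any two entries differ by at most $D=1.733+1.16\delta^2$. Separating the pairs at particle 3 from the others gives the following bounds.

| Number $k$ of contributing coefficients | Bound on their sum |
|---|---|
| $1$ | $S$ |
| $2$ | $\max\{S+2p,\ \alpha_1D+\alpha_2S+p/2\}$ |
| $3$ | $\max\{S+3p,\ D+3p/2,\ (1+\alpha_1)S+3p/2\}$ |
| $\ge4$ | $2S+(k-3/2)p$ |

Each bound is at most $(k+1)(0.536+3\delta^2)$, which proves (10).

If $w=5$, use (5) with $y_e=7c_e/(8c_*)\le7/4$. Then (9) gives $\sum\psi\ge1.346-0.171>1$.

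If $w=4$, lower each coefficient above $c_*$ to $c_*$, and add the total excess to the coefficient of $e_*$, which was nonpositive. Since $e_*$ is the longest strong pair, $\sum c_et_e$ does not decrease. By (10), all coefficients are now at most $c_*$, and their sum of squares has not increased. Taking $y_e=7c_e/(4c_*)$ gives $\sum\psi\ge2.692-0.681>2$.

Both cases contradict (4). Thus $G$ is a five-cycle with two isolated vertices.

***Step 3: localise, symmetrise and prove uniqueness.*** Label the particles $x_k$ ($k\in\mathbb Z/5$) and $x_\pm$ so that the weak pairs are the diagonals $x_{k-1}x_{k+1}$, with strains $d_k$. The 16 strong pairs will be called *bonds*. They are the axis $x_+x_-$, with strain $a$, and 15 *edges*, namely the spokes and ring edges. By (4), $\sum_{\rm bonds}\psi<1$.

*A lower bound for the diagonals.* Fix $k$. Let $P_k$ be the sum of $t^+$ over the triangle $x_kx_+x_-$. Let $N_k$ be the Euclidean norm of $t^-$ over the six *cross* bonds joining that triangle to $x_{k\pm1}$. We claim that
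$$d_k\ge\tfrac53-\tfrac23P_k-\tfrac53N_k.\tag{11}$$

For an array of strains on these five particles, let $\Lambda$ be the maximum of $2\sum\lambda_i\lambda_jt_{ij}$ over unit zero-sum $\lambda$. It is sublinear. By (8), it is at most $1$ for a configuration in any Euclidean space, and it equals $1$ for ours.

The following arrays, with all unlisted strains zero, are realised in $\mathbb R^4$ by two possibly degenerate tetrahedra hinged on the triangle:

- a diagonal strain in $[0,\frac53]$, alone, or with one cross strain $+1$, or with one triangle strain $-1$;
- a diagonal strain in $[0,1]$, with one triangle strain $+1$.

Let $\sigma$ be the sum of $t^+$ over the nine bonds and of $t^-$ over the triangle. The negative cross strains contribute at most $N_k$ to $\Lambda$. The rest of our array is a nonnegative combination of the listed arrays, with total weight $\max(\sigma,\frac35d_k+\frac25P_k)$. Hence
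$$1\le N_k+\max(\sigma,\tfrac35d_k+\tfrac25P_k).$$
By (5), $\frac74(\sigma+N_k)<1+10(0.052)$, so $\sigma+N_k<1$. This proves (11).

Likewise (5) gives $\frac74P_k+\frac{35}8N_k<1.382$, so $d_k>1.14$.

*Localisation.* Since $F(X)\le F(Z)$,
$$\sum_{\rm bonds}\phi(t_e)-\phi(\tau)\le\sum_k\big(\phi(q-1)-\phi(d_k)\big)^+.\tag{12}$$
The same inequality holds with $\phi_0$ in place of $\phi$. To see this, put $\varrho=\phi'(0.6)/\phi_0'(0.6)$. The right side of (12) is at most $\varrho$ times its LJ counterpart. If some bond has $t_e>\tau$, pair it with $-\phi(\tau)$; the left side is then at least $\varrho$ times its counterpart. Otherwise it is at least $\phi(\tau)/\phi_0(\tau)$ times its counterpart, and this factor is at least $\varrho$.

We have $\phi_0(\tau)<0.0676$ and $\frac53-(q-1)>0.0486$. On $[1.14,q-1]$, $\phi_0$ is concave with chord slope below $0.18$. Let $j$ diagonals have $d_k<q-1$, and let $N$ be the Euclidean norm of $t^-$ over all edges. Each edge is a cross bond for two diagonals, so (11) gives
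$$\sum_{\rm bonds}\phi_0(t_e)\le0.0676-0.0087j+0.12ja^++0.12{\sum}'t_e^++0.3\sqrt{2j}\,N,\tag{13}$$
where $\sum'$ runs over $2j$ spokes.

Now $\phi_0\ge9t^2$ for $t\le0$, and $\phi_0\ge7t^2$ for $t\le0.06$. With the endpoint rule, the latter gives $\phi_0\ge yt-y^2/28$ for $0\le y,t\le0.6$. The last three terms of (13) therefore exceed the costs of the bonds they involve by at most $0.000515j^2$, $0.00103j$ and $0.005j$. These amounts total at most $0.0087j$.

Keeping one bond out of this estimate shows that $\phi_0(t)-0.12t\le0.0676$ for every stretched edge, and that $\phi_0(a)-0.6a^+\le0.0676$. By the endpoint rule,
$$t_e<0.12\ \text{ on edges},\qquad-0.075<a<0.22.\tag{14}$$

In particular $\phi_0\ge5.76t^2$ on edges. For $\Phi=\sum_{\rm edges}\phi_0$, (13) and Cauchy–Schwarz give
$$\Phi\le0.0676-0.0087j+0.000515j^2+\sqrt{0.025j\Phi}.$$
Hence $\sqrt\Phi<0.44$ for each $j\le5$. A further application of Cauchy–Schwarz in (11) gives
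$$\Big(\sum_{\rm edges}t_e^2\Big)^{1/2}<0.184,\qquad1+d_k>\tfrac83-\tfrac23(0.22)-0.681(0.44)>2.22.\tag{15}$$

*Rigidity.* Let $b,c,d$ be the mean strains of the spokes, ring edges and diagonals. Let $W$ be the sum of squared deviations of the spokes and ring edges from their respective means, and let $W_d=\sum(d_k-d)^2$. Centre the ring at the origin and write
$$x_k=2\operatorname{Re}(A\omega^k+B\omega^{2k}),\qquad x_\pm=o\pm v/2,$$
where $\omega=e^{2\pi i/5}$ and $A,B\in\mathbb C^3$. Dot products below are bilinear. Put $\alpha=2|A|^2$, $\beta=2|B|^2$, $\eta=|o|^2$ and $\theta_\pm=(5\pm\sqrt5)/2$. Averaging squared distances gives
$$1+c=\theta_-\alpha+\theta_+\beta,\qquad1+d=\theta_+\alpha+\theta_-\beta,\qquad1+b=\alpha+\beta+\eta+\tfrac14(1+a).$$
Consequently
$$d=q(1+c)-1-(8.090\ldots)\beta,\qquad a\ge\tau+4b-\gamma c-4\eta.\tag{16}$$
We bound these departures from (2) by proving
$$4\eta+7.5\beta+0.154W_d\le1.4W.\tag{17}$$

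Let $r_l$, $g_l$ and $e_l$ be the coefficients of $\omega^{lk}$ in $|x_{k+2}-x_{k-2}|^2$, in $d_k$, and in the mean of the two spoke strains at $x_k$. With $P=2\bar A\cdot B$ and $Q=2\bar A\cdot\bar B$, they are
$$\begin{aligned}
r_1&=-\sqrt5P-\theta_+\bar B\cdot\bar B,& r_2&=\sqrt5Q-\theta_-A\cdot A,\\
e_1&=P+\bar B\cdot\bar B-2A\cdot o,& e_2&=Q+A\cdot A-2B\cdot o,\\
g_1&=-r_1-5\bar B\cdot\bar B,& g_2&=-r_2-5A\cdot A.
\end{aligned}$$
Put $W_l=10|r_l|^2+20|e_l|^2$. Parseval's identity gives
$$W=W_1+W_2+10\big[(v\cdot o)^2+2|v\cdot A|^2+2|v\cdot B|^2\big],\qquad W_d=10(|g_1|^2+|g_2|^2).$$
Solving the six relations, we find
$$\begin{aligned}
P&=-r_1/\sqrt5-(q-1)\bar B\cdot\bar B,& Q&=(r_2+\theta_-e_2)/\theta_++(2/q)B\cdot o,\\
2A\cdot o&=-r_1/\sqrt5-e_1-(q-2)\bar B\cdot\bar B,& g_2&=r_2/q-5(q-2)(e_2+2B\cdot o).
\end{aligned}\tag{18}$$

Consider the form $\mathcal Q(y)=4|A\cdot y|^2+0.6(v\cdot y)^2$ on $\mathbb R^3$. Its eigenvalues are those of the Gram matrix of $2\operatorname{Re}A$, $2\operatorname{Im}A$ and $\sqrt{0.6}\,v$. Since every $d_k>1.22$, we have $|g_2|\le d-1.22$. The leading $2\times2$ block therefore has least eigenvalue
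$$\alpha-2|A\cdot A|\ge0.564-0.324|c|-0.4|r_2|.$$
The last diagonal entry exceeds $0.555$, and the off-diagonal block has norm at most $1.55|v\cdot A|$. By (15), $5c^2+10|r_2|^2+20|v\cdot A|^2<0.184^2$. Cauchy–Schwarz now gives $\mathcal Q(y)\ge0.482|y|^2$.

Set $\varepsilon^2=\beta+0.55\eta$. Applying this bound to $\operatorname{Re}B$, $\operatorname{Im}B$ and $o$ gives
$$0.482\,\varepsilon^2\le|P|^2+|Q|^2+0.55|2A\cdot o|^2+1.2|v\cdot B|^2+0.33(v\cdot o)^2.$$
Insert (18), and separate the terms $\bar B\cdot\bar B$ and $B\cdot o$ by the triangle inequality. They have norm at most $0.85\sqrt\beta\,\varepsilon$. The remaining terms have squared norm at most $0.06(W-W_2)+0.015W_2$. Thus
$$(0.694-0.85\sqrt\beta)\,\varepsilon\le\sqrt{0.06(W-0.75W_2)}<0.0451.$$

By (15) and (16), $\sqrt\beta<0.276$. Since also $\sqrt\beta\le\varepsilon$, repeated substitution gives $\varepsilon<0.099$, then $\varepsilon<0.074$, then $\varepsilon<0.0715$. A last substitution gives
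$$\varepsilon^2\le0.15(W-0.75W_2).$$
The formulas for $g_1$ and $g_2$ similarly yield
$$W_d\le\tfrac54(W+3.93W_2)+5(62.5\beta^2+191\beta\eta).$$
The last bracket is at most $106\varepsilon^4\le0.081W$, so $W_d\le1.66W+4.92W_2$. The left side of (17) is at most $7.5\varepsilon^2+0.154W_d$, and (17) follows.

*Intact and broken edges.* For large exponents, (14) does not confine the edges to the convex part of the well. We therefore need estimates on both sides of $t_*$. Let $f=\phi'(t_*)$ be the maximal slope. From (3) and the averaging rule,
$$\kappa\ge14.7f,\qquad\phi''\ge-\kappa e^{-2},\qquad\phi''\ge\kappa\ \text{ for }t\le0.\tag{19}$$

On $[0,t_*]$, direct differentiation shows that $\phi''$ is decreasing and convex, so $t_*\ge2f/\kappa$. On the same interval,
$$\phi''\ge\kappa(1-\phi'/f).\tag{20}$$
Indeed, $-\phi'''/\phi''=(\nu+1+\zeta)/s$, where $\zeta=\mu$ at $s=1$ and $d\zeta/d\ln s=\zeta(\zeta+\nu-\mu)>\nu+1+\zeta$. This ratio thus increases. Hence $\phi''+\kappa\phi'/f$ first increases and then decreases, and it equals $\kappa$ at both ends.

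Define $t_1\in(0,t_*)$ by $\phi'(t_1)=0.58f$. Call an edge *broken* if $t>t_*$ and $\phi'(t)<0.58f$, and *intact* otherwise. Equation (20) gives $t_1<0.87f/\kappa$. By (19), a broken edge has $t\ge(2+0.42e^2)f/\kappa$, so $t_1\le0.171t$.

For an intact strain $t\le0.12$ and any $z\le t_1$,
$$\phi(t)\ge\phi(z)+\phi'(z)(t-z)+1.5f(t-z)^2.\tag{21}$$
Since $\phi-1.5ft^2$ is convex up to $t_1$, it suffices to prove this for $z=t_1<t$.

If $t\le t_*$, (20) gives $\phi'(u)-0.58f\ge0.42f(1-e^{-14.7(u-t_1)})$ on $[t_1,t]$. The integral of this bound is at least $1.8f(t-t_1)^2$.

If $t>t_*$, concavity shows that the mean of $\phi'-0.58f$ on $[t_1,t_*]$ is at least $0.21f$. On $[t_*,t]$, log-concavity of $\phi'$ in $\ln s$ bounds that mean below by
$$\Big(\frac{0.42}{\ln(1/0.58)}-0.58\Big)\frac{\ln1.12}{0.12}\,f>0.18f.$$
As $t-t_1\le0.12$, (21) follows.

For a broken strain $t$, any real $z$ and any $L\ge0$, we have instead
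$$\phi((z+L)^+)-\phi(z^+)\le\phi(t)-\phi'(t)(0.829t-L).\tag{22}$$
With $y=\phi'(t)$, the left side is at most $yL+\int_0^\infty(\phi'-y)^+$. That integral equals $\phi(t)-\int_0^t\min(\phi',y)$, which is at most $\phi(t)-y(t-t_1)$.

Finally, for $s\ge2.22$,
$$\phi'\le0.185\,\phi'(0.2),\qquad-\phi''\le0.307\,\phi'(0.2).\tag{23}$$
Both $(1.2/s)^\xi$ and $(\xi\ln s-1)(1.2/s)^\xi$ decrease for $\xi\ge4$. The averaging rule with weight $1.2^{-\xi}$ thus reduces (23) to the LJ case, where both left sides are largest at $s=2.22$.

*Symmetrisation.* Replace the strain of every broken edge by $0$. Let $\tilde b,\tilde c$ be the resulting spoke and ring means, and put $b'=\min(\tilde b,t_1)$ and $c'=\min(\tilde c,t_1)$. Define $a',d'$ from $b',c'$ by (2), and set
$$F'=10\phi(b')+5\phi(c')+5\phi(d')+\phi((a')^+).$$
Then $F'\ge F(X)$. If $a'\ge0$, this holds because $F'$ is the cost of a PBP. If $a'<0$, raise a negative $b'$ and lower a positive $c'$ towards zero until $a'=0$; this produces a PBP of smaller cost.

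For each edge, let $z_e$ be $b'$ or $c'$ according to its type. Put
$$U=\sum_{\rm intact}(t_e-z_e)^2+4\sum_{\rm broken}(z_e^-)^2.$$
A mean minimises the sum of squared deviations, so
$$W\le U+\tfrac43\sum_{\rm broken}t_e^2.\tag{24}$$

We now compare $F(X)$ with $F'$ term by term.

- By (21), together with (19) for broken edges having $z_e<0$, the cost of the edges falls by at least
$$\sum_{\rm broken}\phi(t_e)+2.9f(\tilde c-c')+1.5fU.$$
- Since $c'\le c$, (16) and (23) show that the cost of the diagonals rises by at most $\phi'(0.2)L_d$, where $L_d=7.5\beta+0.154W_d$.
- Since $b'\le b$, (16) gives
$$a'\le a+4\eta+\gamma(\tilde c-c')+0.579\sum_{\rm broken}t_e.$$

Divide each of $4\eta$ and $L_d$ into shares proportional to the terms on the right of (24). By (17), the two shares belonging to $U$ total at most $1.4U$. Those belonging to a broken edge total at most $1.4\cdot\frac43t_e^2\le0.224t_e$.

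Raise the axial strain in stages. For each broken edge, raise it by $0.579t_e$ plus that edge's share of $4\eta$, and apply (22). Since $\phi'(0.2)\le\phi'(t_e)$, this stage and the edge's share of $L_d$ together cost at most
$$\phi(t_e)-(0.829-0.579-0.224)\,t_e\phi'(t_e).$$
The remaining axial increase and the remaining share of $L_d$ cost at most $f[\gamma(\tilde c-c')+1.4U]$. As $\gamma<2.9$, we obtain
$$0\ge F(X)-F'\ge0.1fU+0.026\sum_{\rm broken}t_e\phi'(t_e).$$

Thus no edge is broken and $U=0$. By (24) and (17), $W=W_d=\beta=\eta=0$. All 21 distances are therefore those of a PBP with strains $b,c\le t_1$, and $X$ is congruent to that PBP.

*Uniqueness.* Within the family (2), a minimiser satisfies
$$10\phi'(b)=-4\phi'(a),\qquad5\phi'(c)=\gamma\phi'(a)-5q\phi'(d).$$
If $b>0$, these equations give $a<0$ and then $c<0$, contradicting (2). Together with (15), this places every minimiser in the convex region
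$$b\le0,\qquad-0.083\le c\le t_1,\qquad a>-1.$$

In that region $\phi''(b)\ge\kappa$ and $\phi''(c)\ge0.42\kappa$. Also $1+d\ge2.4$, so the averaging rule gives $\phi''(d)\ge-0.0147\kappa$. The second derivative of $F$ in a direction $(\dot b,\dot c)$ is therefore at least
$$\kappa\big[10\dot b^2+1.59\dot c^2-e^{-2}(4\dot b-\gamma\dot c)^2\big].$$
This form is positive definite, because $16/10+\gamma^2/1.59<6.9<e^2$. Hence $F$ is strictly convex on the region, and its minimiser is unique. ∎

The fivefold ground state thus persists for all finite exponents beyond Lennard–Jones, including the $(n,6)$ and $(2m,m)$ families, although five structures tie in the sticky limit. The theorem does not cover exponents below $(12,6)$, and it adds nothing to the Thomson theorem of [1]. From the certified LJ calculation the proof takes only the minimum energy and the dimensions of the minimiser. A future certificate for a larger cluster at one potential could serve as the input to the same subtraction, although Steps 2 and 3 would need new geometric estimates.
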